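# Return probability in the critical random matrix ensemble: scaling and universality to all orders of the virial expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Critical scaling of the return probability of power-law random banded matrices has been checked to second order in the bandwidth $b$, using an analogue of dimensional regularization. We work directly with the lattice model and prove that its virial expansion is renormalizable. At every order the scaling is a pure power law, with $d_2=1-\mu=D(g)$. Here $g$ is proportional to the product of $b$ and the exact density of states, and $D$ depends only on the symmetry class. The short-range form of the ensemble therefore leaves $d_2$ unchanged at order $b^2$ but changes it at order $b^3$, by an amount which we calculate. We also obtain the $b^2$ coefficient of the unitary class in closed form.

## 1. Introduction

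Wave functions at an Anderson transition are multifractal [1], and their inverse participation ratio $I_2$ decreases as a fractional power of the system size $N$. Chalker and Daniell [2] proposed that the same exponent controls the overlap of two states at energy separation $\omega$, and hence the return probability $P(t)$. If the overlap decays as $\omega^{-\mu}$, then in one dimension their ansatz reads

$$I_2\propto N^{-d_2},\qquad P(t)\propto t^{\mu-1},\qquad \mu=1-d_2. \tag{1}$$

Power-law random banded matrices [3] allow these laws to be tested by an expansion in the number of resonant sites. This virial expansion goes back to Levitov [4] and was developed in Refs. [5, 6]. Mirlin and Evers [7] found $d_2$ to first order in $b$. Kravtsov, Ossipov, Yevtushenko and Cuevas [8, 9] verified Eq. (1) to second order in the unitary class and expressed the $b^2$ coefficient through an integral evaluated numerically. The spatial form of the ansatz was later confirmed to first order [10].

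The second-order calculation replaces lattice sums by integrals and continues the decay exponent of the matrix elements. As Ref. [9] points out, this is justified if the model is renormalizable, and it was left open whether the exponents depend on the short-range form of the ensemble beyond the first order. Insensitivity to short scales has been expected, and tested at low orders in the opposite limit of large $b$ [11]. We know of no earlier proof to all orders.

The purpose of this paper is to settle that question at every order of the virial expansion. We consider real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrices indexed by the sites $x=-N,\dots,N$, with independent entries. The diagonal entries have an arbitrary density $\rho_0$ in the Schwartz class. The off-diagonal entries are centred Gaussians, circular for $\beta=2$, with

$$\langle|H_{xy}|^2\rangle=\frac{b^2}{2}\,s(x-y),\qquad s(x)=\frac{1+O(|x|^{-\kappa})}{x^2}, \tag{2}$$

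where $\kappa>0$ and the profile $s$ is any positive even function of this form.

Section 2 states the result. Sections 3 and 4 establish the analytic structure and the factorization of the virial coefficients, and Section 5 sums them over the lattice. Explicit coefficients are given in Section 6, with one integral deferred to the Appendix.

## 2. Return probability and the scaling law

Fix an energy $E$ with $\rho_0\equiv\rho_0(E)>0$. For a set of sites $X\ni0$, let $E_\alpha$ and $\psi_\alpha$ be the eigenvalues and eigenvectors of the submatrix $H_X$. Define

$$F_X(t)=\Big\langle\sum_{\alpha,\alpha'}|\psi_\alpha(0)|^2|\psi_{\alpha'}(0)|^2\,\delta\Big(E-\frac{E_\alpha+E_{\alpha'}}2\Big)K\big(t(E_\alpha-E_{\alpha'})\big)\Big\rangle, \tag{3}$$

where $K(\xi)=\int\chi(u)e^{-iu\xi}du$. The weight $\chi$ is any smooth function with unit integral and compact support in $(0,\infty)$.

For the whole sample, $P_N(t)=F_X(t)/\rho_0$ is the return probability at energy $E$, averaged over the times $ut$ with weight $\chi$. At $t=\infty$ it is the inverse participation ratio at the central site. Both statements hold up to a normalization that does not affect the exponents.

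The virial expansion is the inclusion–exclusion identity

$$P_N=1+P^{(2)}+P^{(3)}+\dots,\qquad P^{(n)}=\frac1{\rho_0}\sum_{V\ni0,\ |V|=n}u_V,\qquad u_V=\sum_{0\in X\subset V}(-1)^{|V\setminus X|}F_X. \tag{4}$$

We write $\iota_V=u_V(t=\infty)$. The density of states of the infinite chain has the analogous expansion $\rho=\rho^{(1)}+\rho^{(2)}+\dots$, with $\rho^{(1)}=\rho_0$ and

$$\rho^{(n)}=\frac1n\sum_{V\ni0,\ |V|=n}\rho_V,\qquad \rho_V=\sum_{X\subset V}(-1)^{|V\setminus X|}\langle{\rm tr}\,\delta(E-H_X)\rangle. \tag{5}$$

We assign order $n$ to $P^{(n+1)}$ and to $\rho^{(n)}$. The main result is that, for $t\ge1$ and at every order,

$$\boxed{\ \ln P_N(t)=\ln A-\int_1^N\frac{dR}{R}\sum_{m\ge1}g^m\,\mathcal D_m\Big(\frac{bt}{R}\Big)+O\big(\min(N,t)^{-\delta}\big),\qquad g=\sqrt\pi\,b\,\rho.\ } \tag{6}$$

This means that the order-$n$ parts of the two sides agree up to the stated error, with $\delta>0$ depending on $n$. The amplitude $A$ is independent of $N$ and $t$. The functions $\mathcal D_m$ depend only on $\beta$ and $\chi$, and satisfy

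$$\mathcal D_m(\tau)=D_m+O(\tau^{-\delta})\quad(\tau\to\infty),\qquad \mathcal D_m(\tau)=O(\tau^{\delta})\quad(\tau\to0). \tag{7}$$

The numbers $D_m$ depend only on $\beta$. Taking $t\to\infty$ or $N\to\infty$ in Eq. (6) gives

$$d_2=1-\mu=D(g)\equiv\sum_{m\ge1}D_m\,g^m. \tag{8}$$

Thus all higher powers of logarithms cancel in $\ln P_N$. The profile, the diagonal distribution and the energy enter the exponents, and the entire crossover between the two limits, only through $g$.

In the proof $b$ is fixed. The positive constants $C$, $c$ and $\delta$ may depend on the order and on the model, and may change from line to line.

## 3. Integral representation for the virial coefficients

Let $V$ consist of the origin and $n$ other sites. Let $r_1\le\dots\le r_n$ be the *spacings* between neighbouring points of $V$, and let $r(i,j)$ be the largest spacing between the points $i$ and $j$. Put $h_k=1/r_k$ and $h_{ij}=1/r(i,j)$. The variances are then

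$$S_{ij}=\sigma_{ij}h_{ij}^2,\qquad\text{where}\quad h_{ij}\ge\min(h_{il},h_{lj}), \tag{9}$$

and the $\sigma_{ij}$ lie in a compact subset of $(0,\infty)$. We treat $h_k$, $\sigma_{ij}$ and $t$ as independent parameters.

Arrange the scales $1,h_1,\dots,h_n,1/t$ in decreasing order, and let $\theta_k\in(0,1]$ be the ratios of successive scales, as in Hepp's sector decomposition [12]. Call a function *regular* if it is a finite sum of terms

$$f(\theta,\sigma)\prod_k\theta_k^{a_k}\ln^{j_k}\theta_k, \tag{10}$$

with integers $a_k$ and $j_k\ge0$, and with $f$ smooth on the closed cube $0\le\theta_k\le1$. We now show that every $F_X$ with $X\subset V$ is regular.

**Coordinates.** Let $\Omega$ denote the *gaps* between neighbouring eigenvalues of $H_X$. Divide the integration domain into sectors according to the joint ordering of the gaps and the external scales. For the moment let $\theta$ denote the successive ratios in this longer list. The ratio of any scale to a larger one is then a monomial in $\theta$.

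Split the spectrum at its largest gap, split each part at its own largest gap, and continue. At one step we have a matrix $M$ indexed by a set $B$ of sites. Its spectral subspace below the gap is a graph over the coordinate subspace of some $B'\subset B$. Writing this graph as that of $2Z(1-Z^\dagger Z)^{-1}$ with $\|Z\|<1$, we get

$$M=Q\,(M'\oplus M'')\,Q^\dagger,\qquad Q=\frac{1+Y}{1-Y},\qquad Y=\begin{pmatrix}0&-Z^\dagger\\ Z&0\end{pmatrix}, \tag{11}$$

with $M'$ indexed by $B'$ and $M''$ by $B\setminus B'$.

Iteration produces one variable $Z_{ij}$ for each pair of sites. It appears at the step that separates $i$ from $j$, and we denote the gap at that step by $\Omega_{ij}$. Finitely many such charts cover the manifold of eigenvectors modulo phases. After a smooth partition of unity, the measure in each chart is

$$\phi(Z)\,dZ\prod_{\alpha<\alpha'}|E_\alpha-E_{\alpha'}|^\beta\prod_\alpha dE_\alpha,$$

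with $\phi$ smooth and compactly supported. The delta function in Eq. (3) removes the integral over the lowest eigenvalue. Finally, we rescale

$$Z_{ij}=\min(1,h_{ij}/\Omega_{ij})\,z_{ij}. \tag{12}$$

**Smoothness of the integrand.** Call a function of $(\theta,z)$ *tame* if it is smooth up to $\theta_k=0$ and each of its derivatives is bounded by a polynomial in $z$.

For a step with gap $\Omega$, put $q_{ij}=\min(1,h_{ij}/\Omega)$ and $q_{ii}=1$. By Eq. (9), $q_{il}q_{lj}/q_{ij}$ is a monomial. The matrices whose entries are $q_{ij}$ times a tame function therefore form an algebra. It contains $Y$. It also contains $Q$ and $Q^\dagger$, by the Cayley–Hamilton theorem and the bound $|\det(1\pm Y)|\ge1$.

By induction from the last step, the algebra contains $(M-E_{\min})/\Omega$, where $E_{\min}$ is the lowest eigenvalue of $M$. Indeed, the eigenvalue differences of $M$ are $\Omega$ times polynomials in $\theta$. Passing from a sub-block with gap $\Omega'\le\Omega$ introduces only the monomial $\min(\Omega',h_{ij})/\min(\Omega,h_{ij})$.

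Hence $H_{ij}/h_{ij}$, $(H_{ii}-E)/\Omega_{\max}$ and the eigenvector components are tame.

**Decay in $z$.** Let $\Gamma=1+\max_{k\ne l}|H_{kl}|/h_{kl}$. Given $i$ and $j$, cut the chain at the spacing $r(i,j)$. Let $J$ be the diagonal matrix equal to $+1$ on one side of the cut and $-1$ on the other. Every pair across the cut has $h_{kl}\le h_{ij}$, so

$$\|JHJ-H\|\le C\Gamma h_{ij}.$$

The map $M\mapsto(M',M'',Y)$ commutes with conjugation by $J$. On the support of $\phi$, the matrix $(M-E_{\min})/\Omega$ and its conjugate lie in a compact set on which this map is smooth, hence Lipschitz. The last bound therefore passes from $M$ to $M'$ and $M''$, and gives $\|JYJ-Y\|\le C\Gamma h_{ij}/\Omega$.

Together with $|Z_{ij}|<1$, this yields $|z_{ij}|\le C\Gamma$. The Gaussian weight of the off-diagonal entries is thus at most $Ce^{-c|z|^2}$.

**Integration.** The Vandermonde factor, the Jacobian of Eq. (12) and the Gaussian normalization are tame up to integer powers of the $\theta_k$. The argument of $K$ is either tame or, up to sign, a polynomial $\ge1$ divided by a monomial. Since $K$ is a Schwartz function, it is tame in both cases.

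If $\Omega_{\max}\le1$, the factors $\rho_0(H_{ii})$ are tame. If $\Omega_{\max}>1$, some entry of $H-E$ is of order $\Omega_{\max}$. The integrand and all its derivatives then decay faster than any power of $\Omega_{\max}$.

Integration over $z$ therefore gives a smooth function times powers of the $\theta_k$. We can next integrate out the gaps above 1, because of the rapid decay, and the gaps below all external scales, which enter with positive powers. Both operations preserve this form.

Each remaining gap lies between two adjacent scales with some ratio $\theta$, and produces an integral

$$\int_\theta^1 f(x,\theta/x)\,\frac{dx}{x}.$$

If $f(x,y)$ is regular on the unit square, this integral is regular in $\theta$, smoothly in any further parameters. This is the simplest case of the singular asymptotics lemma, or push-forward theorem [13]. Applying it to one gap at a time proves that $F_X$ is regular.

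**From single limits to uniform bounds.** Suppose that a regular function $v$ stays bounded whenever one $\theta_k\to0$ with all other parameters fixed. In its expansion in $\theta_k$, the coefficients of $\theta_k^a\ln^j\theta_k$ with $a<0$, or with $a=0<j$, must then vanish identically.

Remove these terms for each variable in turn. In what remains, every $\ln\theta_k$ comes with a factor $\theta_k$, and there are no negative powers. Consequently, uniformly on the cube,

$$|v|\le C,\qquad|\partial v/\partial\sigma_{ij}|\le C,\qquad\big|v-v|_{\theta_k=0}\big|\le C\theta_k^{1/2}. \tag{13}$$

It is therefore enough to study one separation of scales at a time.

## 4. Factorization of the virial coefficients

Put $T=T_V=\prod_kh_k$. We shall apply Eq. (13) to $v=u_V/T$.

Let one ratio $\theta$ tend to zero. Then $V$ splits into clusters $V_0\ni0,V_1,\dots,V_m$ with fixed internal variances and mutual couplings of order $\theta$, so that $T\propto\theta^m$. We use the representation

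$$F_X=\frac1{2\pi t}\int dt_+dt_-\,\chi\Big(\frac{t_++t_-}{2t}\Big)\Big\langle\big(e^{-i(H_X-E)t_+}\big)_{00}\big(e^{i(H_X-E)t_-}\big)_{00}\Big\rangle. \tag{14}$$

Consider any product of matrix elements of $e^{\mp i(H-E)t_l}$, with net time $\tilde t=\sum_l\pm t_l$. Shifting all diagonal entries by $\lambda$ multiplies it by $e^{-i\lambda\tilde t}$. Integration by parts shows that its average $\Phi$ over the diagonal entries obeys

$$|\Phi|\le C_k(1+|\tilde t|)^{-k}\qquad\text{for every }k, \tag{15}$$

uniformly in the off-diagonal entries and in the number of factors.

**The scale $1/t$ lies above the separation.** Here $t$ is fixed and $m\ge1$. By Eqs. (14) and (15), $u_V$ is a smooth function of the variances $S_{ij}\ge0$. It vanishes when the graph of nonzero variances is disconnected. Inclusion–exclusion over the edges then bounds it by $C\sum_{\rm trees}\prod S_{ij}$. Thus $u_V=O(\theta^{2m})$ and $v\to0$.

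The same argument applied to $\langle{\rm tr}\,e^{-iHt}\rangle$ gives, for every $V$,

$$|\rho_V|\le CT_V^2. \tag{16}$$

In particular, the lattice sums in Eq. (5) converge.

**The scale $1/t$ lies below the separation.** Now $\theta t$ is fixed. By Eq. (15) we may restrict Eq. (14) to $t_\pm>0$, with an error smaller than any power of $\theta$.

Expand both propagators in the couplings between clusters and use Wick's theorem. A term with $2p$ hops has $2p+2$ time intervals. Each interval is spent in one set $X_a=X\cap V_a$, on the forward or the backward branch. The averages over the clusters factorize, and each factor $\Phi_a$ obeys Eq. (15) with its own net time $\tilde t_a$.

Only terms that visit every cluster survive the alternating sum in Eq. (4). Integrating first over one interval per cluster, we bound the sum of the terms with $2p$ hops by

$$\frac{C^p\,(2p-1)!!}{(2p+1-m)!}\;\theta^m(\theta t)^{2p-m}. \tag{17}$$

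This is summable in $p$. Hence $v$ stays bounded, and its limit can be taken term by term.

We need the value of this limit only when the variance between two clusters, $S_{aa'}$, is the same for all pairs of their sites. Measure the intervals in units of $1/\theta$ and consider the weak limit of $\Phi_a/\theta$. There are three cases.

*(i) The cluster is visited on both branches.* This always holds for $a=0$. Insert the spectral decomposition in each interval. Use the unscaled net time and all but one of the scaled intervals as integration variables.

Terms containing different eigenvalues vanish by the Riemann–Lebesgue lemma, with Eq. (15) providing dominated convergence. The limit is

$$2\pi\delta(\tilde t_a)\Big\langle\sum_\alpha\delta(E-E_\alpha)\prod_l\psi_\alpha(i_l)\psi_\alpha^*(j_l)\Big\rangle. \tag{18}$$

Each Wick contraction produces a sum $\sum_i|\psi_\alpha(i)|^2=1$. The average thus reduces to $F_{X_0}(\infty)$ for $a=0$, and to $\nu_a=\langle{\rm tr}\,\delta(E-H_{X_a})\rangle$ otherwise.

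*(ii) The cluster is visited more than once, on one branch only.* By Eq. (15) all these intervals are of order $\theta$ in the scaled units, and the limit is zero.

*(iii) The cluster is visited exactly once.* The two adjacent hops must be contracted with each other. They insert, at an instant spent in a cluster $a'$ of type (i), the scalar

$$-S_{aa'}\int_0^\infty dt'\,\langle{\rm tr}\,e^{\mp i(H_{X_a}-E)t'}\rangle=-S_{aa'}(\pi\nu_a\mp i\Lambda_a),$$

where $\Lambda_a$ is real. After integration over the instant of insertion on both branches, $\Lambda_a$ is multiplied by $\tilde t_{a'}$. It therefore drops out, because of the delta function in Eq. (18).

Every surviving term is thus $F_{X_0}(\infty)\prod_a\nu_a$ times a factor independent of the internal structure of the clusters. The alternating sums over $X_a\subset V_a$ give

$$u_V=\iota_{V_0}\prod_{a=1}^m\rho_{V_a}\;U_m(S,t)+o(\theta^m). \tag{19}$$

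The function $U_m$ depends only on $\beta$, $\chi$, the variances $S_{aa'}$ and $t$. It satisfies $U_0=1$ and $U_m(\lambda^2S,t/\lambda)=\lambda^mU_m(S,t)$. We write $U_m(y,t)$ for its value at $S_{aa'}=b^2/[2(y_a-y_{a'})^2]$, with $y_0=0$.

**Uniform estimates.** We have shown that $v$ is bounded in every single limit, so Eq. (13) applies. If $r_n>t$, one of the ratios below the scale $1/t$ is at most $(t/r_n)^{1/n}$, and $v$ vanishes when that ratio does. Hence

$$|u_V|\le CT\min(1,t/r_n)^\delta. \tag{20}$$

Next let $1\le\ell<\ell'\le t$, and suppose that no spacing lies in $(\ell,\ell')$. Form clusters from the spacings $\le\ell$, and let $y_a$ be their positions, specified up to $O(\ell)$.

By Eq. (2), replacing the variances between clusters by $b^2/[2(y_a-y_{a'})^2]$ changes the $\sigma_{ij}$ by $O((\ell/\ell')^\delta)$. Equations (13) and (19) then give

$$\Big|u_V-\iota_{V_0}\prod_{a=1}^m\rho_{V_a}\;U_m(y,t)\Big|\le CT(\ell/\ell')^\delta. \tag{21}$$

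For $m=0$ this says that $u_V(t)=\iota_V+O\big(T(r_n/t)^\delta\big)$.

When every cluster is a single site, Eq. (19) identifies $\rho_0^{m+1}U_m/T$ as a boundary value of $v$. So $U_m$ inherits Eq. (20), the rate of convergence as $t\to\infty$, and the Lipschitz dependence on $\sigma$.

Repeating the argument with $h_k=b/r_k$ shows that $|u_V|\le Cb^n/\prod_k r_k$ uniformly in $b\le1$. The term $P^{(n+1)}$ is therefore of order $b^n$.

## 5. Scaling exponents: all orders of the perturbation theory

For $x=(x_1,\dots,x_n)$, put $\hat u(x)=u_{\{0,x_1,\dots,x_n\}}/\rho_0$. If some points coincide, set $\hat u$, $\iota$ and $\rho_V$ to zero, and count the zero spacing as 1 in $T$. The moment–cumulant formula gives, order by order,

$$\ln P_N=\sum_{n\ge1}\frac1{n!}\sum_xw(x),\qquad w(x)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}\hat u(x_B), \tag{22}$$

where $\pi$ runs over the partitions of $\{1,\dots,n\}$. Let $W_m(y,t)$ be the same combination of the functions $U$.

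In each product, the chains belonging to the blocks together form a spanning tree of all the points. The ordered edge lengths of any spanning tree are at least $r_1,\dots,r_n$. Hence $w$ and $W_m$ obey Eq. (20), and approach their $t=\infty$ values at the rate found above.

**Factorization of the cumulants.** Assume the conditions of Eq. (21), with $m\ge1$. A partition that divides a cluster $V_a$, $a\ge1$, between blocks gives a tree with an extra edge of length $\ge\ell'$. Its contribution is $O(T\ell/\ell')$.

In the other partitions, Eq. (21) writes each $\hat u(x_B)$ as a factor depending on the points of $V_0$ times a factor depending on the remaining clusters. A joint cumulant of two independent families vanishes. Therefore

$$w(x)=\mathbf 1_{V_0=\{0\}}\prod_{a=1}^m\rho_{V_a}\;W_m(y,t)+O\big(T(\ell/\ell')^\delta\big). \tag{23}$$

**Absence of short-distance divergences.** Let $r_1\le\dots\le r_m$ now be the spacings of $y$. We claim that

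$$|W_m(y,t)|\le CT\,\min\Big(1,\frac{r_1}{\min(r_m,t)}\Big)^{\delta}\min\Big(1,\frac t{r_m}\Big)^{\delta}. \tag{24}$$

By Eq. (23), $W_m(y,t)$ is the limit of $(\lambda/\rho_0)^mw(\lambda y,\lambda t)$ as $\lambda\to\infty$, with $\lambda y$ rounded to the lattice. Suppose that $r_1<\min(r_m,t)$, and apply Eq. (23) at the largest ratio of successive scales between these two lengths.

Some cluster then has more than one point. The main term is either absent or, by Eq. (16), smaller than $T$ by a factor $O(1/\lambda)$. Only the error term survives the limit, which gives the first factor in Eq. (24). Taking a geometric mean with Eq. (20) proves the claim.

Thus $W_m$ is integrable at coincident points and needs no regularization.

**Summation over the lattice.** Write $\|x\|=\max_i|x_i|$. For $R=1,2,4,\dots$, let $\Delta(R)$ be the order-$n$ part of

$$\sum_k\frac1{k!}\sum_{R\le\|x\|<2R}w(x_1,\dots,x_k)-\sum_m\frac{\rho^m}{m!}\int_{R\le\|y\|<2R}W_m(y,t)\,d^my, \tag{25}$$

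with all coordinates in $[-N,N]$. We show that $|\Delta(R)|\le CR^{-\delta}$ for $R\le t^{3/2}$.

The sum of $T$ over the shell is $O(\ln^nR)$, so terms of size $TR^{-\delta}$ can be discarded. Put $\gamma=1/(2n+4)$.

First consider configurations with a spacing in $(R^\gamma,R^{1/2})$. One of the intervals $(R^{j\gamma},R^{(j+1)\gamma})$, $1\le j\le n+1$, contains no spacing. Use it as $(\ell,\ell')$ in Eq. (23).

If the intermediate spacing lies inside a cluster, the main term vanishes or gains a factor $R^{-\gamma}$ from Eq. (16). If it lies between clusters, the main term gains $R^{-\delta}$ from Eq. (24), since $t\ge R^{2/3}$. These configurations are therefore negligible.

For all other configurations, use Eq. (23) with $\ell=R^\gamma$ and $\ell'=R^{1/2}$. By Eqs. (5) and (16), summing over the sizes and shapes of one cluster produces $\rho$, up to $O(R^{-\gamma})$. The numbers of ways of distributing the labels combine with $1/n!$ to leave $\rho^m/m!$.

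The shape of a cluster constrains its position in only two situations:

- Two clusters are $O(R^{1/2})$ apart. By Eq. (24) this region is negligible in both the sum and the integral.
- A cluster lies within $O(R^\gamma)$ of the edge of the shell or of the sample. Between it and the origin there is then a spacing of order $R$. Given the other spacings, its length is confined to an interval of size $O(R^\gamma)$. The total weight is $O(R^{\gamma-1}\ln^nR)$.

Finally, displacing the $y_a$ by $O(1)$ changes $W_m$ by $O(TR^{-1/2})$. The sum over $y$ can thus be replaced by an integral, which proves the bound on $\Delta(R)$.

Now put $L=\min(N,t)$. For $R\le L^{1/2}$, $\Delta(R)$ differs from its value at $N=t=\infty$ by $O(L^{-\delta})$. The shells $L^{1/2}<R\le t^{3/2}$ contribute $O(L^{-\delta})$ by the bound just proved. So do the shells $R>t^{3/2}$, by Eqs. (20) and (24).

Hence $\sum_R\Delta(R)$ equals a constant plus $O(L^{-\delta})$. This constant is the order-$n$ part of $\ln A$.

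It remains to rewrite the integrals in Eq. (25). Homogeneity gives $W_m(Ry,t)=(b/R)^mW_m(y,bt/R)|_{b=1}$. Using $R=\|y\|$ as a radial variable, we obtain Eq. (6) with

$$\mathcal D_m(\tau)=-\frac1{m!\,\pi^{m/2}}\int_{\|y\|=1}W_m(y,\tau)\big|_{b=1}\,d^{m-1}y. \tag{26}$$

These integrals converge absolutely by Eq. (24). The same bound, combined with the rate of convergence of $W_m$ as $t\to\infty$, gives Eq. (7). At $t=\infty$ the weight $\chi$ drops out of Eq. (3), so the $D_m$ depend only on $\beta$. This completes the proof.

## 6. Fractal dimension $d_2$: the first three orders

For two sites with energy difference $\omega$, the inverse participation ratio is $1-2|H_{0y}|^2/(\omega^2+4|H_{0y}|^2)$. Integration over $\omega$ gives $U_1(y,\infty)=-\pi\langle|H_{0y}|\rangle$. Hence $D_1=2$ for $\beta=1$ and $D_1=\pi/\sqrt2$ for $\beta=2$, reproducing Ref. [7].

From now on we take the ensemble of Refs. [8, 9], with $\beta=2$, diagonal density $e^{-\varepsilon^2}/\sqrt\pi$ and $E=0$. Then $g=b$ to leading order.

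Those papers calculate $\frac12\rho_0^2\int W_2\,d^2y$ with every distance $r$ replaced by $r^{1-\epsilon}$. Our estimates hold uniformly for small $\epsilon\geq0$, with $h_k=r_k^{\epsilon-1}$. Their quantity therefore equals

$$-b^2\int_0^\infty dR\,R^{2\epsilon-1}\,\mathcal D_2^{(\epsilon)}(bt/R^{1-\epsilon})\ \propto\ t^{2\epsilon/(1-\epsilon)}.$$

Time averaging multiplies such a power by a factor that tends to 1. As $\epsilon\to0$, the derivative with respect to $\ln t$ tends to $-b^2D_2$. Their regularization thus gives the coefficient of the lattice model, for every profile.

According to Eq. (22) of Ref. [8], this coefficient is

$$D_2=\frac{\pi^2}4\Big[10-\frac{56}{3\sqrt3}-\ln4+\pi I\Big],\qquad I=\Big(\frac2\pi\Big)^3\int_{[0,\pi/2]^3}\frac{d^3\varphi}{(c_1+c_2)(c_1+c_2+c_3)}, \tag{27}$$

where $c_i=\cos\varphi_i$. The authors evaluated $I$ numerically and anticipated that an analytic evaluation might exist. The Appendix shows that $I=\frac4\pi\ln\frac{2+\sqrt3}2$, so that

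$$D_2=\pi^2\Big[\frac52-\frac{14}{3\sqrt3}+\ln\frac{2+\sqrt3}{2\sqrt2}\Big]\approx0.8185. \tag{28}$$

The profile enters only through the density of states. Let $G(z)=\int\rho_0(\varepsilon)\,d\varepsilon/(z-\varepsilon)$. To second order in the hopping, the averaged Green's function acquires the correction $-GG'\sum_{x\ne0}\langle|H_{0x}|^2\rangle$. At the band centre $G=-i\sqrt\pi$ and $G'=2$, and hence

$$g=b-2b^3\sum_{x\ge1}s(x)+O(b^5). \tag{29}$$

Substitution into Eq. (8) gives the expansion

$$d_2=1-\mu=\frac{\pi b}{\sqrt2}+D_2b^2+\Big[D_3-\sqrt2\,\pi\sum_{x\ge1}s(x)\Big]b^3+O(b^4), \tag{30}$$

where $D_3$ is the profile-independent number defined by Eq. (26). For example, if $s(1)=1$, doubling the nearest-neighbour variance lowers $d_2$ by $\sqrt2\pi b^3$ to leading order.

## 7. Conclusion

The second-order scaling found in Refs. [8, 9] extends to every order of the virial expansion. It holds on the lattice, in the orthogonal and unitary classes, and at any energy where $\rho_0>0$.

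The question of universality raised in Ref. [9] has a two-part answer. As functions of the bare parameter $b$, the exponents are independent of the profile through order $b^2$ and depend on it at order $b^3$. As functions of $b\rho(E)$, they are universal at all orders, and so is the crossover function.

These are order-by-order statements for the time-averaged return probability. We have not controlled the growth of the constants with the order, so the convergence of the series (8) and the corresponding non-perturbative statement are not established here. The constant $D_3$ also remains to be evaluated.

## Appendix. Evaluation of the integral $I$

The average of $x/(x^2+\cos^2\varphi)$ over $\varphi\in[0,\pi/2]$ is $f(x)={\rm sgn}\,x/\sqrt{1+x^2}$. With $c=c_1+c_2$, residue calculus gives

$$\int_{-\infty}^\infty\frac{x\,(x+y)\,dx}{(x^2+c_1^2)((x+y)^2+c_2^2)}=\frac{\pi c}{y^2+c^2},\qquad \int_{-\infty}^\infty\frac{dy}{y^2+c_3^2}\Big[\frac\pi c-\frac{\pi c}{y^2+c^2}\Big]=\frac{\pi^2}{c(c+c_3)}.$$

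Averaging over the three angles, we obtain

$$\pi^2I=2\int_0^\infty\frac{\pi-\Psi(y)}{y\sqrt{1+y^2}}\,dy,\qquad\Psi(y)=\int_{-\infty}^\infty f(x)f(x+y)\,dx, \tag{A.1}$$

where we used $\Psi(0)=\pi$.

Cut off the integral at $y=\epsilon$. The first term gives $\pi\ln(2/\epsilon)+o(1)$. In the second, substitute $x=\sinh(v-u)$ and $x+y=\sinh(v+u)$, and put $p=\sinh u>0$. It becomes

$$\iint_{2p\cosh v>\epsilon}\frac{{\rm sgn}(v^2-u^2)\,du\,dv}{p\cosh v\,\sqrt{1+4p^2\cosh^2v}}. \tag{A.2}$$

As $\epsilon\to0$, the region $2p<\epsilon$ contributes $\int_{-\infty}^\infty dv\,\ln(\cosh v)/\cosh v=\pi\ln2$. In the region $2p>\epsilon$ we use

$$\int_0^v\frac{dv'}{\cosh v'\sqrt{1+4p^2\cosh^2v'}}=\arcsin\frac{\tanh v}{\sqrt{1+4p^2}}.$$

The right-hand side equals $\pi/2-\arctan2p$ at $v=\infty$, and $\arctan2p-\arctan p$ at $v=u$. The integral over $v$ in Eq. (A.2) is therefore $(\pi-6\arctan2p+4\arctan p)/p$. Collecting terms,

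$$\pi^2I=-4\pi\ln2+4\,[3\mathcal A(2)-2\mathcal A(1)],\qquad\mathcal A(a)=\int_0^\infty\frac{\arctan ap}{p\sqrt{1+p^2}}\,dp. \tag{A.3}$$

Here $\mathcal A(1)=\int_0^{\pi/2}\varphi\,d\varphi/\sin\varphi=2\mathsf G$, where $\mathsf G$ is Catalan's constant. For $a>1$ we have $\mathcal A'(a)=\arccos(1/a)/\sqrt{a^2-1}$, so

$$\mathcal A(2)-\mathcal A(1)=\int_0^{\pi/3}\frac{\varphi\,d\varphi}{\cos\varphi}=\frac\pi3\ln(2+\sqrt3)+2\int_{\pi/12}^{\pi/4}\ln\tan\varphi\,d\varphi.$$

The classical values $\int_0^{\pi/4}\ln\tan\varphi\,d\varphi=-\mathsf G$ and $\int_0^{\pi/12}\ln\tan\varphi\,d\varphi=-\frac23\mathsf G$ show that the last term is $-\frac23\mathsf G$. Catalan's constant cancels in Eq. (A.3), leaving

$$I=\frac4\pi\ln\frac{2+\sqrt3}2=0.79426047\ldots,$$

in agreement with the numerical value quoted in Ref. [8].
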